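\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}

\begin{document}
\title{Consensus in the Hegselmann-Krause model for $L\le4.9$ and $L=6$, without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wedin proved that many agents, equally spaced on an interval of length $L$, reach a consensus in bounded time under the Hegselmann-Krause dynamics if $L\le5.2$ or $L=6$. The value $6$ lies in the range where Lorenz saw consensus ``strike back''. Wedin's proof relies on large computations in ball arithmetic. We give a self-contained proof for $L\le4.9$ and $L=6$ that can be checked with a pocket calculator, and a short proof that consensus in bounded time is an open condition on $L$. This falls short of the full theorem: we have no simpler proof for $4.9<L\le5.2$.
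\end{abstract}

\section{Introduction}

In the Hegselmann-Krause model \cite{HK}, each of $n$ agents holds a real opinion. At every time step, all agents move to the mean of the opinions they can \emph{see}, meaning those within distance $1$ of their own. The system eventually freezes into clusters, and a single cluster is called a \emph{consensus}.

Let the initial opinions be equally spaced on $[0,L]$, and write $C_{\rm Eq}(L)=1$ if the outcome is a consensus for all large $n$. Simulations by Lorenz \cite{L} indicate that consensus is lost a little beyond $L=5$ and returns around $L=6$. When it returns, a few agents caught between the large groups slowly drag those groups together. Blondel, Hendrickx and Tsitsiklis \cite{BHT} determined which equilibria such agents can destroy. They also introduced a model with a continuum of agents, and obtained consensus for $L<23/6$ by calculating two updates. The strongest result we know of is the following.

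\begin{theorem}[Wedin \cite{W}]\label{thm:W}\leavevmode
\begin{enumerate}
\item[(i)] The set $\{L>0:C_{\rm Eq}(L)=1\}$ is open.
\item[(ii)] There is a $T$ such that, for each $L\in[0,5.2]\cup\{6\}$ and all large $n$, the $T$'th update is a consensus.
\end{enumerate}
\end{theorem}

The proof in \cite{W} develops error bounds for refinements of finite systems. It applies them to thousands of systems with up to $300\,001$ agents for $L\le5.2$, and to eight updates of $80\,005$ agents for $L=6$. We prove the following without a computer.

\begin{theorem}\label{thm:main}
Let $\mathcal C$ be the set of $L>0$ for which there is a $T$ such that the $T$'th update is a consensus for all large $n$.
\begin{enumerate}
\item[(i)] The set $\mathcal C$ is open.
\item[(ii)] There is a $T$ such that, for each $L\in[0,4.9]\cup\{6\}$ and all large $n$, the $T$'th update is a consensus.
\end{enumerate}
In particular, $C_{\rm Eq}=1$ on $[0,L_1)\cup(L_2,L_3)$ for some $4.9<L_1<L_2<6<L_3$.
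\end{theorem}

This is weaker than Theorem \ref{thm:W} in two respects. First, it omits $4.9<L\le5.2$, the range that takes most of the computing time in \cite{W}. Second, part (i) concerns consensus in bounded time. The openness argument in \cite{W} also starts from a time bound independent of $n$, so it treats the same set $\mathcal C$. We do not know whether $C_{\rm Eq}(L)=1$ implies $L\in\mathcal C$.

The simplification comes from settling the long-term behaviour in the continuum, where there are always agents between the groups. We therefore never have to locate or count them, and a few rough inequalities at an early time suffice. No result of \cite{W} is assumed.

{\bf Section 2} reduces the problem to the continuum and proves part (i). The reduction follows the ideas of \cite{BHT} and \cite{W}, with weak convergence in place of regularity bounds.

{\bf Section 3} gives two criteria for consensus. The first rests on a monotone quantity that we have not seen elsewhere. The second adapts the estimates on the spread of groups in \cite[Theorem 5.2]{W}, and its threshold comes from the stability condition of \cite{BHT}.

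{\bf Section 4} describes the first three updates. {\bf Sections 5 and 6} verify the criteria for $L\le4.9$ and $L=6$ respectively, and {\bf Section 7} comments on what remains.

\section{Definitions and reduction to the continuum}

Put $h=L/2$ and move the midpoint of the opinions to $0$. A \emph{profile} is a compactly supported measure $\mu$ on $\mathbb R$ that is symmetric about $0$ and has total mass $2$. Its \emph{radius} $r$ is the largest point of its support, and an agent there is the \emph{extremist}.

Write $\langle I\rangle$ for the mean of $\mu$ on an interval $I$. The \emph{window} of an opinion $z$ is $[z-1,z+1]$, and $\Phi(z)=\langle[z-1,z+1]\rangle$. The update $U\mu$ is the image of $\mu$ under $\Phi$. The model with $n$ agents is the case of $n$ atoms of mass $2/n$. We use the next fact throughout.

\begin{obs}\label{obs}
The mean over an interval does not decrease when an endpoint moves to the right. Hence $\Phi$ is odd and non-decreasing, and $U\mu$ has radius $\Phi(r)$.
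\end{obs}

Call $\mu$ \emph{diffuse} if it has no atoms and its support is $[-r,r]$. Write $\nu_k\to\mu$ if $\nu_k$ converges weakly to $\mu$ and the radii converge as well.

\begin{lemma}\label{lem:cont}
Let $\mu$ be diffuse with $r\ge1$. Then $U\mu$ is diffuse and has radius less than $r$. If $\nu_k\to\mu$, then $U\nu_k\to U\mu$.
\end{lemma}
\begin{proof}
On $[-r-\frac12,r+\frac12]$, the mass and first moment of a window are continuous and the mass is positive. So $\Phi$ is continuous there. As $z$ increases through $[-r,r]$, its window gains mass on the right while $z<r-1$, and loses mass on the left while $z>1-r$. One of these holds for every $z\ne0$, so $\Phi$ is strictly increasing on $[-r,r]$. Also $\Phi(r)<r$. This proves the first claim.

Since $\mu$ has no atoms, the distribution functions of the $\nu_k$ converge uniformly. Their update maps therefore converge to $\Phi$ uniformly on $[-r-\frac12,r+\frac12]$, which gives the second claim.
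\end{proof}

\begin{definition}
Let $\mu_0$ be the uniform profile on $[-h,h]$, and let $r_t$ be the radius of $\mu_t=U^t\mu_0$. We call $L>0$ \emph{good} if $r_t<1$ for some $t$.
\end{definition}

\begin{prop}\label{prop:red}
If $L$ is good, there is a $T$ such that the $T$'th update is a consensus for all lengths near $L$ and all large $n$. If $L$ is not good, then $L\notin\mathcal C$.
\end{prop}
\begin{proof}
Equally spaced profiles converge to $\mu_0$ as $n\to\infty$ and their length tends to $L$. If $L$ is not good, Lemma \ref{lem:cont} shows that their radii at any fixed time $T$ tend to $r_T\ge1$. Hence $L\notin\mathcal C$.

Otherwise, take the first $t$ with $r_t<1$ and put $\varepsilon=(1-r_t)/2$. By Lemma \ref{lem:cont} there is an $m>0$ such that, for large $n$ and lengths near $L$, the finite system at time $t$ has radius below $1-\varepsilon$ and at least a fraction $m$ of its agents in $(-\varepsilon,\varepsilon)$. These agents see everybody, so they move to $0$ and stay there. The extremist sees them, so each further update multiplies the radius by at most $1-m$. Once the radius is at most $\frac12$, the next update is a consensus.
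\end{proof}

This proves Theorem \ref{thm:main}(i). For $L\le1$ a single update gives consensus, and $[1,4.9]\cup\{6\}$ is compact. So part (ii) follows once we show that all $L\in(0,4.9]\cup\{6\}$ are good.

\section{Two criteria for consensus}

\emph{Throughout this section, $L$ is not good.} By Lemma \ref{lem:cont}, every $\mu_t$ is diffuse and $r_t$ is strictly decreasing, so $r_t>1$ for all $t$. We describe two situations that can then never occur.

Label the agents of the right half by $b\in[0,1]$, so that the opinion $y_t(b)$ satisfies $\mu_t[0,y_t(b)]=b$. We usually drop $t$ and mark the next time step by ${}^+$. Put $i=\mu[0,r-1]$. The extremist sees exactly the agents in $[i,1]$, so
\[
(1-i)\,r^+=\int_i^1y .
\]
Since the extremist's window has mass at most $1$,
\begin{equation}\label{eq:pull}
r-r^+\ge d\cdot\mu[r-1,r-d]\qquad(0\le d\le1).
\end{equation}
The left side tends to $0$ as $t\to\infty$.

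\begin{lemma}\label{lem:trap}
Suppose that $r\le\frac{14}9$ and $y(\frac27)\ge\frac59$ at some time. Then the same holds at all later times. Moreover, if $y(b)>\frac59$ at one of these times, then $r_t-y_t(b)\to0$.
\end{lemma}
\begin{proof}
Let $g=\mu[0,\frac59]\le\frac27$. By symmetry, and because $r-1\le\frac59$,
\[
\Phi(\tfrac59)\ge\langle[-\tfrac59,r]\rangle=\frac{1-g}{1+g}\,\langle[\tfrac59,r]\rangle\ge\tfrac59\,r^+>\tfrac59 .
\]
So opinions that are at least $\frac59$ remain so, which proves the first claim. If $y(b)>y(b_0)=\frac59$, the agents in $[b_0,b]$ stay in sight of the extremist forever. Then \eqref{eq:pull} gives $r_t-r_{t+1}\ge(b-b_0)(r_t-y_t(b))$.
\end{proof}

The idea of the first criterion is that central agents can only be drawn outwards by agents whom they pull inwards at the same time.

\begin{prop}\label{prop:A}
At no time do all of the following hold:
\[
r\le\tfrac54,\qquad y(\tfrac27)\ge\tfrac59,\qquad y(0.18)\le2-r,\qquad\int_0^1\max(y,0.36)<1 .
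\]
\end{prop}
\begin{proof}
Suppose they hold, and let the integral be $1-\varepsilon$. Put
\[
j=\mu[0,2-r],\qquad Q=\int_i^1y+0.36\,i=(1-i)r^++0.36\,i .
\]
Initially $j\ge0.18$ and $Q\le1-\varepsilon$. We show that these two inequalities persist.

{\bf Step 1: $j^+\ge j$.} The bound on $Q$ says that $(1-i)(r^+-1)\le0.64\,i-\varepsilon$. Hence $i\ge\varepsilon$. It also gives $r^+-1\le i$ when $i\le\frac14$, and this is trivial when $i>\frac14$. Therefore
\begin{equation}\label{eq:band}
\Phi(2-r)=\frac{1-i}{1+i}\,r^+\le\min(2-r^+,\;r^+-\varepsilon).
\end{equation}
In particular $j^+\ge j$.

{\bf Step 2: $Q^+\le Q$.} If $i^+\ge i$, then $Q^+\le(1-i^+)r^++0.36\,i^+\le Q$. Otherwise
\[
Q^+-Q=\int_{i^+}^i(y^+-0.36)-\int_i^1(r^+-y^+).
\]
For $b\le i$, let $p(b)$ be the mass that $b$ sees in $(2-r,r]$. This agent sees all of $[r-2,2-r]$, which has mean $0$ and mass $2j$. Thus
\[
y^+(b)\le\frac{1.25\,p(b)}{0.36+p(b)} .
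\]
For $c\ge i$, let $q(c)$ be the mass that $c$ sees in $[0,r-1]$. This agent sees all of $[r-1,r]$, which has mean $r^+$. Discarding negative opinions from its window can only raise the mean, and leaves mass at most $1$. Thus
\[
r^+-y^+(c)\ge\bigl(r^+-(r-1)\bigr)q(c)\ge0.75\,q(c).
\]
Sight is mutual, so $\int_i^1q\ge\int_0^ip$. Hence
\[
Q^+-Q\le\int_{i^+}^i\Bigl(\frac{1.25\,p}{0.36+p}-0.36-0.75\,p\Bigr)\le0 ,
\]
because $0.75p^2-0.62p+0.1296$ has negative discriminant.

So \eqref{eq:band} holds forever. The agent that starts at $2-r>\frac59$ therefore has $y_t\le2-r_t$ and $r_t-y_t\ge\varepsilon$ at all later times. This contradicts Lemma \ref{lem:trap}.
\end{proof}

For the second criterion, put $\eta=y(\frac15)$ and $R=\int_{1/5}^1\max(y,1)$. By Observation \ref{obs} and symmetry,
\begin{equation}\label{eq:R}
\Phi(z)\le\langle[-\eta,r]\rangle\le\tfrac56R\qquad(0\le z\le1-\eta).
\end{equation}

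\begin{lemma}\label{lem:R}
If $\eta\le2-r$ and $R\le\frac65$, then $R^+\le R$.
\end{lemma}
\begin{proof}
Let $k=\max(i,\frac15)$. Agents in $(\frac15,k]$ have opinions at most $r-1\le1-\eta$, so their new opinions are at most $1$ by \eqref{eq:R}. On $[k,1]$ we have $\max(y^+,1)\le r^+$, while the mean of $y$ is at least $r^+$.
\end{proof}

\begin{prop}\label{prop:B}
At no time do all of the following hold:
\[
r\le\tfrac{14}9,\qquad y(\tfrac15)\le\tfrac13,\qquad y(0.26)>\tfrac43,\qquad R<\tfrac65 .
\]
\end{prop}
\begin{proof}
Suppose they hold, and call this time $0$. Lemma \ref{lem:trap} applies from then on. Put $\zeta=y(0.26)$ and $s=\eta+r-\zeta$. The inequality $s<r-1$ says that the agents $\frac15$ and $0.26$ cannot see each other.

{\bf Step 1: if $s<r-1$ and $\eta\le\frac13$, then $s^+\le\frac3{23}(1+s)$.} Let $p=\mu[1-\eta,1+\eta]$ and $q=\mu[\zeta-1,r-1]$. These intervals are disjoint and lie between $\eta$ and $\zeta$, so $p+q\le0.06$.

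The window of $\eta$ consists of a symmetric part of mass at least $0.4+q$, together with the mass $p$. The window of $\zeta$ consists of the extremist's window, of mass at least $0.74+p$, together with the mass $q$. Hence
\begin{equation}\label{eq:spread}
\eta^+\le\frac{(1+\eta)\,p}{0.4+p+q},\qquad r^+-\zeta^+\le\frac{(1+r-\zeta)\,q}{0.74+p+q}.
\end{equation}
Adding these gives $s^+\le(1+s)\frac{0.06}{0.46}$, as claimed.

{\bf Step 2: the radius stays at least $1.16$.} We have $s_0<r_0-1\le\frac59$, so $s_1<0.203$. Also $r_1\ge\frac{0.74}{0.8}\zeta_0>1.23$. Since $\eta\le s$, Step 1 applies again and gives $s_2<0.157$. It then preserves the bound $s<0.157$ up to and including the first time at which $r<1.16$. At such a time,
\[
y(0.18)<0.157,\qquad\int_0^1\max(y,0.36)<0.2\cdot0.36+0.8\cdot1.16=1,
\]
contrary to Proposition \ref{prop:A}. So $r_t\ge1.16$ and $\eta_t\le s_t<0.157$ for all $t\ge2$.

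{\bf Step 3: a contradiction.} By \eqref{eq:pull}, $r_t-r_{t+1}\ge0.003\,p_t$ for $t\ge2$. So $p_t\to0$, and then $\eta_t\to0$ by \eqref{eq:spread}. Put $\lambda=\frac56R_0$, so that $\frac23\le\lambda<1$. Lemma \ref{lem:R} gives $R_t\le R_0$ for all $t$. By \eqref{eq:R}, $\Phi(\lambda)\le\lambda$ at all sufficiently late times. An agent with opinion $\lambda$ at such a time never exceeds $\lambda$ afterwards, which contradicts Lemma \ref{lem:trap}.
\end{proof}

\section{The first three updates}

For calculations we return to the interval $[0,L]$. Let $x_t(a)$ be the opinion at time $t$ of the agent that starts at $a$. Then
\[
x_t(L-a)=L-x_t(a),\qquad y_t(b)=h-x_t(h-hb),\qquad r_t=h-x_t(0).
\]
The agents seen by $a$ form an interval $[u,v]$, and $x_{t+1}(a)$ is the mean of $x_t$ over that interval.

For $L\ge2$ we have $x_1(a)=(a+1)/2$ on $[0,1]$ and $x_1(a)=a$ on $[1,L-1]$. Averaging once more gives, whenever $x_1(a)\le L-2$,
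\begin{equation}\label{eq:x2}
x_2(a)=\begin{cases}
\frac{a+3}4+\frac1{2(a+3)},&0\le a\le1,\\[2pt]
\frac{a+1}2+\frac1{4(a+1)},&1\le a\le\frac32,\\[2pt]
\frac a2-1+\frac4{4-a},&\frac32\le a\le2,\\[2pt]
a,&a\ge2.
\end{cases}
\end{equation}
A discrete version appears in \cite[Appendix A]{W}. The function \eqref{eq:x2} starts at $\frac{11}{12}$ and has slope at most $\frac32$. It satisfies $x_2(a)\ge a-0.15$ everywhere, and $x_2(a)\le a$ for $a\ge\frac32$. Its integral $M(a)=\int_0^ax_2$ is elementary, and for $a\ge2$,
\[
M(a)=\tfrac12a^2+\kappa,\qquad\kappa=\tfrac12\ln\tfrac43+\tfrac{17}4\ln\tfrac54-\tfrac58=0.46720\ldots
\]

Let $X$ denote $x_3$ in the case $L=6$. For $a\le3$ it is given explicitly by
\begin{equation}\label{eq:X}
X(a)=\frac{M(v)-M(u)}{v-u},\qquad x_2(v)=x_2(a)+1,\quad x_2(u)=\max\bigl(x_2(a)-1,\tfrac{11}{12}\bigr).
\end{equation}
Finding $u$ and $v$ requires at most a quadratic equation. The function $x_2$ takes the values $1$ and $\frac{23}{12}$ at
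\[
a_1=\sqrt2-1,\qquad a_2=(59-\sqrt{1273})/12=1.94340\ldots
\]
On $[a_1,a_2]$, formula \eqref{eq:X} reduces to $X=z/2+\kappa/z$ with $z=x_2(a)+1$.

Table \ref{tab:main} lists values of $X$. Let $P$ be the polygon through the listed points, and let $S(a)=\int_0^aP$.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|cc|ccc|cc}
$a$&$X$&$S$&$u$&$v$&$\xi$&$\Sigma^-$&$\Sigma^+$\\\hline
0&1.2125&0&0&2.238&1.404&0&0\\
$a_1$&1.2336&0.5066&0&2.251&1.408&0.5816&0.5832\\
0.7&1.2568&0.8625&0&2.265&1.414&0.9839&0.9873\\
1&1.2824&1.2434&0&2.280&1.419&1.4081&1.4130\\
1.25&1.3270&1.5695&0&2.307&1.430&1.7629&1.7705\\
1.5&1.3738&1.9071&0&2.335&1.441&2.1204&2.1308\\
1.65&1.4484&2.1188&0&2.397&1.466&2.3365&2.3507\\
1.8&1.5310&2.3422&0&2.481&1.500&2.5564&2.5757\\
$a_2$&1.6185&2.5681&0&2.572&1.538&2.7716&2.7962\\
2&1.7675&2.6639&0&2.732&1.606&2.8586&2.8871\\
2.06&1.8887&2.7736&0&2.869&1.664&2.9550&2.9870\\
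2.125&2.0382&2.9012&0&3.046&1.740&3.0631&3.1001\\
2.17&2.1063&2.9945&0&3.125&1.774&3.1414&3.1799\\
2.22&2.1844&3.1017&0&3.214&1.812&3.2301&3.2705\\
2.25&2.2325&3.1680&0.393&3.268&1.918&3.2845&3.3280\\
2.28&2.2816&3.2357&0.992&3.321&2.119&3.3420&3.3916\\
2.31&2.3319&3.3049&1.277&3.375&2.260&3.4056&3.4594\\
2.33&2.3660&3.3519&1.459&3.412&2.366&3.4508&3.5067\\
2.35&2.4007&3.3995&1.556&3.448&2.435&3.4981&3.5554\\
2.4&2.4510&3.5208&1.655&3.500&2.518&3.6199&3.6813\\
2.47&2.5201&3.6948&1.781&3.571&2.629&3.7961&3.8653\\
2.55&2.5976&3.8995&1.910&3.648&2.749&4.0064&4.0853\\
2.7&2.7379&4.2997&1.989&3.732&2.843&4.4188&4.5117\\
2.85&2.8720&4.7204&2.052&3.816&2.926&4.8452&4.9506\\
3&3&5.1608&&&3&&
\end{tabular}
\caption{The third and fourth updates for $L=6$, calculated by hand. The values of $X$ are correct to within $0.0001$. The last five columns are explained in Section 6.}\label{tab:main}
\end{table}

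\begin{lemma}\label{lem:quad}
We have $\int_0^3|X-P|<0.008$.
\end{lemma}
\begin{proof}
On $[a_1,a_2]$, $X'$ is the product of the positive increasing factors $x_2'$ and $\frac12-\kappa/z^2$. So it lies in $[0.07,0.09]$ on $[a_1,1]$, in $[0.17,0.20]$ on $[1,\frac32]$, and in $[0.47,0.65]$ on $[\frac32,a_2]$.

Elsewhere we differentiate \eqref{eq:X}, as in \cite{WH}, to get
\[
X'(a)=x_2'(a)\,\frac{\rho_-(1+D)+\rho_+(1-D)}{v-u}.
\]
Here $D=X(a)-x_2(a)$, $\rho_+=1/x_2'(v)$, and $\rho_-=1/x_2'(u)$, except that $\rho_-=0$ when $u=0$. Between consecutive rows of Table \ref{tab:main}, each of $X$, $x_2$, $x_2'$, $\rho_\pm$ and $v-u$ is monotone. Their end values give the following ranges.
\begin{center}\footnotesize
\begin{tabular}{c|ccccc|c}
$a$&$x_2'$&$\rho_-$&$\rho_+$&$v-u$&$D$&$X'$\\\hline
$[0,a_1]$&$[.194,.208]$&0&$[.66,.70]$&$[1.94,2]$&$[.21,.32]$&$[.04,.06]$\\
$[a_2,2]$&$[1.44,1.5]$&$[4.82,5.15]$&1&$[2.58,2.92]$&$[-.39,-.14]$&$[2.1,3.3]$\\
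$[2,2.125]$&1&$[4.57,4.83]$&1&$[2.12,2.59]$&$[-.30,-.02]$&$[1.7,2.8]$\\
$[2.125,2.35]$&1&$[2.17,2.29]$&1&$[1.85,2.13]$&$[-.14,.08]$&$[1.4,1.85]$\\
$[2.35,3]$&1&$[.666,.88]$&1&$[1.85,2]$&$[-.13,.19]$&$[.8,1.05]$
\end{tabular}
\end{center}
If a function has slope in $[p,q]$ on an interval of length $\Delta$, the area between its graph and its chord is at most $(q-p)\Delta^2/8$. The sum of these bounds over the table is less than $0.0075$. The rounding of $X$ adds at most $0.0003$.
\end{proof}

\section{The case $L\le4.9$}

Suppose that some $L\le4.9$ is not good. Then $L>2+2x_t(0)$ for all $t$. Taking $t=0,1,2$ in turn gives $L>2$, $L>3$ and $L>23/6$.

Now \eqref{eq:x2} is valid on $[0,\frac32]$, and agent $0$ sees all these agents at time $2$. Thus $x_3(0)\ge\frac23M(\frac32)>1$, and so $L>4$. Then \eqref{eq:x2} is valid on $[0,2]$, which gives $x_3(0)=X(0)>1.212$. We conclude that
\[
2.21<h\le2.45 .
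\]
The next lemma treats this whole range at once.

\begin{lemma}\label{lem:comp}
For $a\le h$ we have $x_3(a)\ge X(a)-\frac15(a+3-L)_+$.
\end{lemma}
\begin{proof}
Let $\nu$ and $\bar\nu$ be the images of Lebesgue measure under $x_2$, for the lengths $L$ and $6$ respectively. They agree below $L-2$. Put $z=x_2(a)+1$ and $\ell=z-(L-2)$. If $\ell\le0$, then $x_3(a)=X(a)$. Otherwise $x_2(a)>1.35$, so $a>\frac32$ and $\ell\le a+3-L$.

On $[L-2,z]$ the density of $\bar\nu$ is $1$. The density of $\nu$ there is at least $\frac23$, because $z<L-\frac{11}{12}$ and $x_2'\le\frac32$. Let $m=X(a)$ and $N=\bar\nu[z-2,z]$. The bound on $D$ above gives $m\le X(h)<h+0.2<L-2$. Therefore
\[
\int_{[z-2,z]}(x-m)\,d\nu\ge-\frac\ell3\Bigl(z-m-\frac\ell2\Bigr),\qquad\nu[z-2,z]\ge N-\frac\ell3 .
\]
For length $6$, agent $a$ sees the agents $[z-N,z]$. The inequality $x_2(c)\ge c-0.15$ then gives $N\ge1.85$ and $z-m\le N/2+0.15\le0.6N$. So $z-m-\ell/2\le0.6(N-\ell/3)$, and hence $x_3(a)-m\ge-\ell/5$.
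\end{proof}

\begin{prop}
Every $L\in(0,4.9]$ is good.
\end{prop}
\begin{proof}
We obtain a contradiction by checking the four conditions of Proposition \ref{prop:A} at time $3$.

First, $r_3<2.45-1.212<\frac54$.

Second, $r_2\le2.45-\frac{11}{12}<\frac{14}9$ and $y_2(\frac27)=h-x_2(\frac57h)\ge\frac27h>\frac59$. So $y_3(\frac27)\ge\frac59$ by Lemma \ref{lem:trap}.

The third condition is $x_3(0.82h)\ge2h-2-X(0)$. Our slope bounds give $X(a)\ge1.618+1.7(a-a_2)$ on $[\frac32,2.125]$. By Lemma \ref{lem:comp},
\[
x_3(0.82h)\ge1.63h-2.286>2h-3.212,
\]
as required.

For the fourth condition, Lemma \ref{lem:comp} shows that it suffices to prove
\[
J(h):=\int_0^h\min(g_h,0.64)>0,\qquad g_h(a)=X(a)-\tfrac15(a+3-2h)_+-(h-1).
\]
Lowering $h$ by $\delta$ raises $g_h$ by at least $0.6\delta$, and $g_h<0.64$ on $[0,\frac32]$. So $J$ gains at least $0.9\delta$, and it loses at most $0.64\delta$ from the shorter range of integration. Thus we need only consider $h=2.45$.

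In that case $g_h+1.45$ is increasing, lies between $2.05$ and $2.09$ at $a=2.17$, and exceeds $2.09$ at $a=2.22$. By Lemma \ref{lem:quad}, its integral over $[0,2.17]$ is more than $2.994-0.008-0.008=2.978$. Hence
\[
J(2.45)>2.978+0.05\cdot2.05+0.23\cdot2.09-2.45\cdot1.45>0.\qedhere
\]
\end{proof}

\section{The case $L=6$}

We bound three more updates by Riemann sums. The columns of Table \ref{tab:main} extend past $a=3$ by symmetry:
\[
\xi(6-a)=6-\xi(a),\qquad F(6-a)=F(a)+6(3-a)\quad\text{for }F=S,\Sigma^-,\Sigma^+ .
\]

{\bf Time 4.} The columns $u$ and $v$ give, to within $0.001$, the ends of the interval of agents that $a$ sees at time $3$. This is checked by evaluating \eqref{eq:X} at $u\pm0.001$ and $v\pm0.001$. The column $\xi$ is $(S(v)-S(u))/(v-u)$, rounded. We claim that in every row
\begin{equation}\label{eq:xi}
|x_4(a)-\xi(a)|<0.007 .
\end{equation}
Indeed, $v-u>1.73$ throughout. Replacing $X$ by $P$ changes the mean by less than $0.008/1.73<0.0047$, since $X-P$ is odd about $3$. The errors in $u$ and $v$ contribute less than $0.0012$, since the opinions in a window span at most $2$. Rounding contributes less than $0.0007$.

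The columns $\Sigma^-$ and $\Sigma^+$ are the left and right Riemann sums of $\xi$, starting from $0$.

{\bf Time 5.} Since $x_4$ is increasing, \eqref{eq:xi} and Observation \ref{obs} give two rules for tabulated points $a,u,v$ and their mirror images, with $u\le\min(v,6-v)$.
\begin{itemize}
\item If $\xi(v)\le\xi(a)+0.986$, and either $u=0$ or $\xi(u)\le\xi(a)-1.014$, then
\[
x_5(a)\ge\frac{\Sigma^-(v)-\Sigma^-(u)}{v-u}-0.007 .
\]
\item If $\xi(v)\ge\xi(a)+1.014$ and $\xi(a)\le\xi(0)+0.986$, then
\[
x_5(a)\le\frac{\Sigma^+(v)}v+0.007 .
\]
\end{itemize}
They yield the following bounds.
\begin{center}\footnotesize
\begin{tabular}{c|cccccccccc}
$a$&0&$a_2$&2.06&2.17&2.25&2.28&2.33&2.35&2.4&2.47\\
$u$&0&0&0&0&0&0&0&1&1.8&2\\
$v$&2.33&2.4&2.47&2.55&2.7&3.15&3.45&3.53&3.6&3.65\\\hline
$x_5(a)\ge$&1.474&1.501&1.529&1.564&1.629&1.816&1.936&2.193&2.583&2.744
\end{tabular}

\medskip
\begin{tabular}{c|cccc}
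$a$&1.8&2&2.22&2.33\\
$v$&2.4&2.47&2.7&3.6\\\hline
$x_5(a)\le$&1.541&1.572&1.679&2.030
\end{tabular}
\end{center}
Summing the corresponding step functions, and using $x_5\le3$ on $[2.33,2.47]$, we get
\begin{equation}\label{eq:sums}
\int_0^{2.4}\min(x_5,2)>3.61,\qquad\int_2^{2.4}x_5>0.671,\qquad\int_0^{2.47}x_5<4.101 .
\end{equation}

\begin{prop}
The length $L=6$ is good.
\end{prop}
\begin{proof}
Suppose not. We check the four conditions of Proposition \ref{prop:B} at time $6$. First, $r_6<r_5\le1.526<\frac{14}9$.

At time $5$, agent $2.4$ sees no agent below $2$, since $x_5(2)<x_5(2.4)-1$. It sees its mirror image $3.6$, since $x_5(2.4)>2.5$. By \eqref{eq:sums},
\[
x_6(2.4)\ge\frac{0.671+1.2\cdot3}{1.6}>\frac83,\qquad\text{so}\quad y_6(\tfrac15)<\tfrac13 .
\]

At time $5$, agent $2.22$ sees agent $0$ but not agent $2.47$. By \eqref{eq:sums},
\[
x_6(2.22)\le\frac{4.101}{2.47}<\frac53,\qquad\text{so}\quad y_6(0.26)>\tfrac43 .
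\]

Finally, $R_5=2.4-\frac13\int_0^{2.4}\min(x_5,2)<\frac65$, and $y_5(\frac15)\le0.417<2-r_5$. Lemma \ref{lem:R} gives $R_6<\frac65$. This contradicts Proposition \ref{prop:B}.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{Final remarks}

The range $4.9<L\le5.2$ still depends on the computation in \cite[Section 4]{W}. Simulations place the transition near $5.23$, so there is very little room at the upper end. Our own non-rigorous estimates suggest that for $L=5.2$ the radius first drops below $1$ at time $7$, and only by about $0.005$. The method of Section 6 would then need much finer tables, valid uniformly in $L$. A comparison principle extending Lemma \ref{lem:comp} to later updates could reduce the range to a single length, but we have not found one that is sharp enough.

By Proposition \ref{prop:red}, Theorem \ref{thm:W}(i) as stated would follow if infinitely many finite systems failed to reach consensus whenever $L$ is not good. We have not proved this.

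\end{document}
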